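# A short algebraic proof of the Brightwell–Katona conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollobás, Füredi, Kantor, Katona and Leader determined the asymptotic size of the largest code of pairs of disjoint $k$-sets under the transportation distance. Their proof rests on Kahn's theorem on nearly perfect matchings, and hence on the Rödl nibble. We give a short, self-contained proof by writing down a code. Its codewords are graphs of polynomials over a finite ring, and the distance condition follows from the factor theorem. The same argument proves the version for $s$-tuples of sets, including Rödl's packing theorem.

## 1. Introduction

Fix integers $k$ and $d$ with $1\le d\le 2k$. A *pair* on a set $X$ is an unordered pair $\{A,B\}$ of disjoint $k$-subsets of $X$. The distance between two pairs is
$$
\operatorname{dist}(\{A,B\},\{A',B'\})=\min\{|A\setminus A'|+|B\setminus B'|,\ |A\setminus B'|+|B\setminus A'|\}.
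$$
A *code* is a family of pairs at mutual distance at least $d$. Let $C(n,k,d)$ be the largest size of a code on $[n]=\{1,\dots,n\}$. Write $(n)_r=n(n-1)\cdots(n-r+1)$ and
$$
t=2k-d+1,\qquad c=\frac{\lfloor (d-1)/2\rfloor!\,\lceil (d-1)/2\rceil!}{2\,(k!)^2}.
$$

**Theorem 1.** *For all $1\le d\le 2k$,*
$$\lim_{n\to\infty}\frac{C(n,k,d)}{n^{t}}=c.$$

### Previous work

Brightwell and Katona [3] proved that $C(n,k,d)\le c\,(n)_t$ and conjectured Theorem 1. The conjecture was proved by Bollobás, Füredi, Kantor, Katona and Leader, and it is the main theorem of their paper [2, Theorem 2]. They encode codes as matchings in an auxiliary hypergraph, estimate its degrees and codegrees, and apply Kahn's fractional version [5] of the Frankl–Rödl–Pippenger theorem. I know of no simpler earlier proof for general $k$ and $d$. Exact values for $k=2$, and for $d=2k-1$ with $n$ large and in suitable residue classes, were obtained by design-theoretic methods in [4].

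Theorem 1 implies Rödl's theorem [9] on asymptotically optimal packings, formerly the Erdős–Hanani conjecture (see Section 3). A self-contained proof of Theorem 1 must therefore prove that theorem too. Besides the nibble, the known routes to Rödl's theorem include the analysis of the random greedy algorithm [10, 11], an alternative elementary proof in Martin's thesis [7], and the existence of designs [6].

### What is new

The contribution of this note is a direct construction that proves Theorem 1 for all $k$ and $d$, with $n$ running through all integers. The proof quotes no matching, packing or design theorem. It has no random choices, concentration estimates or iteration, and it needs no primes or finite fields. The size of the code is computed exactly, and its minimum distance is checked by putting $x=0$ in one polynomial identity. Section 2 is the entire proof.

Two ideas are borrowed. Using graphs of polynomials as blocks is classical: it underlies Bush's orthogonal arrays and Reed–Solomon codes. Blowing up the points of a design and using linear algebra to reduce its index to one is the "block spreading" strategy of Wilson [12], Blanchard [1], and Mohácsy and Ray-Chaudhuri [8]. We use none of their results. What I believe to be new is the way the spreading is done here, through a single leading coefficient, and its use to prove Theorem 1.

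### The idea

We replace each point of $[m]$ by a copy of a ring $R$, and lift every pair on $[m]$ along the graphs of many polynomials of degree at most $t$. Suppose two such polynomials agree at $t$ nodes. Then the difference of their constant terms is, up to sign, the difference of their $x^t$-coefficients times the product of those nodes.

We choose the nodes so that multiplying by this product shifts a particular "digit" into a fixed position, with a different digit for each set of $t$ nodes. We require all constant terms to vanish in that position. Each possible conflict between two pairs is then prevented by giving their $x^t$-coefficients different digits in the appropriate place.

## 2. Proof of Theorem 1

### Step 1. Patterns and the upper bound

Let $P=\{A,B\}$ be a pair and let $T$ be a $t$-subset of $A\cup B$. The *pattern of $P$ on $T$* is the unordered partition $\{A\cap T,B\cap T\}$, in which one part may be empty. Since
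$$|A\setminus A'|+|B\setminus B'|=2k-|A\cap A'|-|B\cap B'|,$$
two pairs are at distance less than $d$ exactly when their sets can be named so that $|A\cap A'|+|B\cap B'|\ge t$. Thus **a family of pairs is a code if and only if no two of its members share a pattern.**

For $n\ge 2k$ there are $Y_n=(n)_{2k}/(2\,(k!)^2)$ pairs on $[n]$. A given pattern with parts of sizes $k-i$ and $k-j$, where $i+j=d-1$, belongs to exactly $(n-t)_{d-1}/(i!\,j!)$ of them. Let $D_n$ be the largest of these numbers. It is attained when $|i-j|\le1$, so
$$
Y_n/D_n=c\,(n)_t. \tag{1}
$$

Fix a pattern that belongs to $D_n$ pairs, and let $\mathcal C$ be a code on $[n]$. The image of $\mathcal C$ under any permutation of $[n]$ contains at most one of these pairs. Averaged over all permutations, it contains $|\mathcal C|D_n/Y_n$ of them. Hence
$$
C(n,k,d)\le c\,(n)_t. \tag{2}
$$

### Step 2. A ring

Fix $m\ge\max(2k,5)$, put $D=D_m$, and let $N\ge2$ be any multiple of $D$. For an indeterminate $\theta$, define
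$$
a_i=\theta^{2^i}\quad(i\in[m]),\qquad a_S=\prod_{i\in S}a_i\quad(S\subseteq[m]),\qquad \Delta=\prod_{1\le i<j\le m}(a_j-a_i).
$$
By uniqueness of binary expansions, the $a_S$ are distinct powers of $\theta$, each of degree less than $2^{m+1}$. The polynomial $\Delta$ is monic. Its degree $L$ depends only on $m$, and $L\ge(m-1)2^m\ge 2^{m+2}$. Let
$$
R=(\mathbb Z/N\mathbb Z)[\theta]\,/\,(\Delta-1).
$$
Each element of $R$ is represented by a unique polynomial in $\theta$ of degree less than $L$, so $|R|=N^L$.

Let $\lambda:R\to\mathbb Z/D\mathbb Z$ send an element to the coefficient of the monomial $a_{[m]}$ in its representative, reduced modulo $D$. This map is additive and surjective, so its kernel has $|R|/D$ elements. We need two facts.

**(a)** *For $S,T\subseteq[m]$, the value $\lambda(a_{[m]\setminus S}\,a_T)$ is $1$ if $S=T$ and $0$ otherwise.*

Indeed, $a_{[m]\setminus S}\,a_T$ is a power of $\theta$ of degree less than $2^{m+2}\le L$, so it is its own representative. It equals $a_{[m]}$ exactly when $S=T$.

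**(b)** *If $h\in R[x]$ vanishes at $a_i$ for every $i\in T$, then $\prod_{i\in T}(x-a_i)$ divides $h$.*

Indeed, $\Delta=1$ in $R$, so each difference $a_j-a_i$ with $i\neq j$ is a unit. If $h(a_i)=0$, then $h=(x-a_i)h_1$ for some $h_1\in R[x]$. For every other $j\in T$, the equation $(a_j-a_i)h_1(a_j)=0$ gives $h_1(a_j)=0$. Now apply induction on $|T|$.

### Step 3. The code

Each pattern on $[m]$ belongs to at most $D$ pairs on $[m]$. Separately for each pattern, give these pairs distinct labels from $\mathbb Z/D\mathbb Z$, in any way.

For a pair $P=\{A,B\}$ on $[m]$ and a $t$-set $T\subseteq A\cup B$, let $\ell(P,T)$ be the label that $P$ receives from its pattern on $T$. Representing labels by the integers $0,\dots,D-1$, put
$$
z_P=\sum_{S\subseteq A\cup B,\ |S|=t}\ell(P,S)\,a_{[m]\setminus S}\ \in R.
$$
By (a),
$$
\lambda(z_P\,a_T)=\ell(P,T)\qquad\text{for every $t$-set }T\subseteq A\cup B. \tag{3}
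$$

Let $F_P$ be the set of all polynomials
$$
f(x)=z_Px^t+b_{t-1}x^{t-1}+\dots+b_1x+b_0\in R[x]\qquad\text{with }\lambda(b_0)=0.
$$
There are $|R|^t/D$ of them. Each $f\in F_P$ gives a pair on the set $[m]\times R$, namely
$$
P^f=\Big\{\ \{(i,f(a_i)):i\in A\},\ \ \{(i,f(a_i)):i\in B\}\ \Big\}.
$$

**Claim.** *Let $P,Q$ be pairs on $[m]$, and let $f\in F_P$ and $g\in F_Q$. If $P^f$ and $Q^g$ share a pattern, then $P=Q$ and $f=g$.*

*Proof.* The $t$ points of the shared pattern have distinct first coordinates, which form a $t$-set $T\subseteq[m]$. The first coordinates show that $P$ and $Q$ have the same pattern on $T$. The second coordinates show that $f(a_i)=g(a_i)$ for all $i\in T$. Since $f-g$ has degree at most $t$, fact (b) gives
$$
f(x)-g(x)=(z_P-z_Q)\prod_{i\in T}(x-a_i). \tag{4}
$$
Put $x=0$ and apply $\lambda$. The left side becomes $0$. By (3), the right side becomes $(-1)^t\big(\ell(P,T)-\ell(Q,T)\big)$. So $P$ and $Q$ received the same label from the same pattern, and therefore $P=Q$. Now (4) gives $f=g$. $\square$

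Every pair has a pattern, so the Claim shows that the pairs $P^f$ are all distinct and form a code on $m|R|$ points. By (1), their number is $Y_m|R|^t/D=c\,(m)_t|R|^t$. Hence
$$
C(mN^L,k,d)\ \ge\ c\,\frac{(m)_t}{m^t}\,(mN^L)^t. \tag{5}
$$

### Step 4. The limit

Keep $m$ fixed, so that $D$ and $L$ are fixed too. For large $n$, let $N$ be the largest multiple of $D$ with $mN^L\le n$. Then $n<m(N+D)^L$, so $mN^L/n\to1$ as $n\to\infty$. Since $C(n,k,d)$ is nondecreasing in $n$, (5) gives
$$
\liminf_{n\to\infty}\frac{C(n,k,d)}{n^t}\ \ge\ c\,\frac{(m)_t}{m^t}.
$$
The right side tends to $c$ as $m\to\infty$. Together with (2), this proves Theorem 1. $\blacksquare$

## 3. Tuples of sets and Rödl's theorem

Nothing in this section is needed for Theorem 1.

Consider unordered $s$-tuples $\{A_1,\dots,A_s\}$ of pairwise disjoint $k$-subsets of $[n]$. The distance between two tuples is $\min_{\pi}\sum_i|A_i\setminus A'_{\pi(i)}|$, where $\pi$ ranges over the permutations of $[s]$. Let $C_s(n,k,d)$ be the largest size of a family of tuples at mutual distance at least $d$.

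**Theorem 2.** *Let $s,k\ge1$ and $1\le d\le sk$, and now put $t=sk-d+1$. Then*
$$
\lim_{n\to\infty}\frac{C_s(n,k,d)}{n^t}=c_s,\qquad\text{where}\quad c_s=\frac{(\max\{s-t,0\})!}{s!\,(k!)^s}\prod_{i=1}^s\Big\lceil\frac{d-i}{s}\Big\rceil!\,.
$$

*Proof.* Define the pattern of a tuple on a $t$-set $T\subseteq\bigcup_i A_i$ to be the partition of $T$ into the nonempty sets among the $A_i\cap T$. Two tuples are at distance less than $d$ exactly when $\sum_i|A_i\cap A'_{\pi(i)}|\ge t$ for some $\pi$. This happens exactly when they share a pattern.

There are $Y_n=(n)_{sk}/(s!\,(k!)^s)$ tuples on $[n]$. Take a pattern with $s-w$ parts, and pad its list of part sizes with $w$ zeros to get $u_1,\dots,u_s$. This pattern belongs to exactly
$$
\frac{(n-t)_{d-1}}{w!\,\prod_{i=1}^s(k-u_i)!}
$$
tuples. The factor $w!$ appears because the $w$ sets that miss $T$ are unordered.

Both $w!$ and the product are smallest when the $u_i$ differ by at most one. In that case $w=\max\{s-t,0\}$, and the numbers $k-u_i$ are the numbers $\lceil(d-i)/s\rceil$ in some order. So the maximum $D_n$ of these counts satisfies $Y_n/D_n=c_s\,(n)_t$, which replaces (1).

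The rest of Section 2 applies unchanged, with $m\ge\max(sk,5)$ and with $P^f$ consisting of the $s$ sets $\{(i,f(a_i)):i\in A_j\}$, $j\in[s]$. $\square$

For $t\ge s-1$, this is the formula stated in [2, Theorem 10]. For $t\le s-2$, the factor $(s-t)!$ is missing there and is needed. For example, $C_s(n,k,sk)=\lfloor n/(sk)\rfloor$.

**Rödl's theorem.** For $1\le u\le k$, let $p(n,k,u)$ be the largest number of $k$-subsets of $[n]$ such that no $u$-set lies in two of them. The case $s=1$, $d=k-u+1$ of Theorem 2 is Rödl's theorem [9]:
$$
p(n,k,u)=(1+o(1))\binom nu\Big/\binom ku .
$$

As stated in the introduction, Rödl's theorem also follows from the statement of Theorem 1 alone. The upper bound is a trivial count. For the lower bound, take $d=2(k-u)+1$. Theorem 1 then gives a code $\mathcal C$ of size $(\tfrac12+o(1))\big(\binom nu/\binom ku\big)^2$. For each $u$-set $V$, the sets $A$ with $\{A,B\}\in\mathcal C$ and $V\subseteq B$ meet one another in fewer than $u$ points. Averaging over $V$ gives
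$$
p(n,k,u)\ \ge\ 2|\mathcal C|\binom ku\Big/\binom nu=(1+o(1))\binom nu\Big/\binom ku .
$$

## References

[1] J. L. Blanchard, A construction for Steiner 3-designs, *J. Combin. Theory Ser. A* 71 (1995).

[2] B. Bollobás, Z. Füredi, I. Kantor, G. O. H. Katona and I. Leader, A coding problem for pairs of subsets, arXiv:1403.3847 (2014).

[3] G. Brightwell and G. O. H. Katona, A new type of coding problem, *Studia Sci. Math. Hungar.* 38 (2001), 139–147.

[4] Y. M. Chee, H. M. Kiah, H. Zhang and X. Zhang, Optimal codes in the Enomoto–Katona space, *Combin. Probab. Comput.* 24 (2015).

[5] J. Kahn, A linear programming perspective on the Frankl–Rödl–Pippenger theorem, *Random Structures Algorithms* 8 (1996), 149–157.

[6] P. Keevash, The existence of designs, arXiv:1401.3665 (2014); A short proof of the existence of designs, arXiv:2411.18291 (2024).

[7] D. M. Martin, *Locally nearly perfect packings*, PhD dissertation, Emory University, 2009.

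[8] H. Mohácsy and D. K. Ray-Chaudhuri, A construction for group divisible $t$-designs with strength $t\ge2$ and index unity, *J. Statist. Plann. Inference* 109 (2003).

[9] V. Rödl, On a packing and covering problem, *European J. Combin.* 6 (1985), 69–78.

[10] V. Rödl and L. Thoma, Asymptotic packing and the random greedy algorithm, *Random Structures Algorithms* 8 (1996).

[11] J. Spencer, Asymptotic packing via a branching process, *Random Structures Algorithms* 7 (1995).

[12] R. M. Wilson, An existence theory for pairwise balanced designs. II. The structure of PBD-closed sets and the existence conjectures, *J. Combin. Theory Ser. A* 13 (1972), 246–273.
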